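# Wilsonian Ward Identities for All Scaling Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a conformal fixed point of the Exact Renormalization Group, we classify the contact terms in the product of the energy-momentum tensor with an arbitrary scaling field, at finite cutoff. The canonical translation and dilatation Ward identities can be imposed together if and only if the field is a conformal primary ($d>2$) or a Virasoro primary ($d=2$). Spin and derivative content are unrestricted, and no classical limit is taken. In $d=2$ the product is found in closed form, and the central charge is expressed as a two-loop integral of the two- and four-point vertices of the fixed point. The identities extend to any number of insertions and, barring resonances, to sources with overlapping support.

## I. Introduction

A Ward identity records what happens when a symmetry transformation is allowed to vary from point to point. Take a free scalar of dimension $\Delta_\phi=(d-2)/2$ in Euclidean space. Combine a local translation and a local rescaling into one parameter $a=(\xi_\mu(x),\sigma(x))$:

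$$\phi\to\phi+\ell_a\phi,\qquad \ell_a=\xi\cdot\partial+\Delta_\phi\sigma . \tag{1.1}$$

The action changes by $T(h_a)$, where

$$T(h)=\tfrac12\int d^dx\,h_{\mu\nu}T_{\mu\nu},\qquad (h_a)_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu-2\sigma\delta_{\mu\nu}. \tag{1.2}$$

We call $a$ *conformal* if $h_a=0$, and we call any tensor of the form $h_a$ *pure gauge*. Under the functional integral, the product of $T(h_a)$ with a field $O$ may be replaced by the variation of $O$. For $O=\phi^n$ this variation has the canonical form

$$\delta^{\rm can}_aO=\bigl(\xi\cdot\partial+\tfrac12\partial_\mu\xi_\nu\,\Sigma_{\mu\nu}+\Delta\sigma\bigr)O, \tag{1.3}$$

where $\Delta$ is the dimension and $\Sigma_{\mu\nu}$ is the spin generator, which vanishes on scalars.

Fields containing derivatives pick up further terms. For example, with $h=h_a$,

$$\begin{aligned}\partial^2\ell_a\phi={}&\delta_a^{\rm can}\partial^2\phi+h_{\mu\nu}\partial_\mu\partial_\nu\phi+(\partial_\mu h_{\mu\nu}-\tfrac12\partial_\nu h_{\mu\mu})\partial_\nu\phi\\&+\frac{d-2}{4(d-1)}(\partial_\mu\partial_\nu h_{\mu\nu}-\partial^2h_{\mu\mu})\phi .\end{aligned} \tag{1.4}$$

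The surplus depends on $a$ only through $h_a$. It can therefore be absorbed into the definition of $T(h)O$ at coincident points.

Such reasoning is familiar in the continuum. There the canonical identities are standard for primary fields [1–3], and contact terms have been analysed in [4,5]. It does not apply as it stands to a regularized, interacting theory. The regulator breaks (1.1), and the scaling fields are not known explicitly.

The Exact Renormalization Group (ERG) provides a setting for this problem, since it realizes conformal symmetry at finite cutoff [6,7]. The Wilsonian energy-momentum tensor is constructed in [6,8,9] from the Ward identities of the fundamental field, and is given explicitly at large $N$ in [10]. Pagani and Sonoda derived the ERG equation for products of composite fields [11]. Products of currents are treated in [12], and the global conformal identities with a composite source in [13].

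The closest work to ours is Rosten's [14]. It obtains the local dilatation identity for scalar primaries that contain no derivatives in the classical limit, coupled to infinitesimal sources with disjoint support. The criterion is the same in every dimension, and it excludes the equation-of-motion field and the trace of $T_{\mu\nu}$.

We remove these restrictions. Theorem 1 determines every Ward identity that a scaling field can satisfy, and gives a necessary and sufficient condition for the canonical one. Theorem 2 solves the ERG equation for the product in $d=2$ and gives an exact formula for the central charge. Theorem 3 treats many insertions and overlapping sources. As in [14], the fixed point is taken as given.

The formula for the central charge also goes beyond existing ERG treatments of the anomaly. Those compute it for the free field [15,16], or integrate a $c$-function along a flow between fixed points [17,18]. Ours uses only the flat-space vertices of a single fixed point, which may be interacting.

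Section II sets up the ERG and states our assumptions. Section III contains the theorems, followed by examples. Two appendices deal with quasi-locality and the Gaussian fixed point.

## II. The Exact RG

### A. Generators and Equations

Let $S[\varphi]$ be a Wilsonian action with cutoff function $K$, and write $\Delta_\phi=(d-2+\eta)/2$ with $\eta<2$. Following [14], define

$$\hat\phi=K^{-1}\varphi+R\frac{\delta}{\delta\varphi},\qquad \hat E=-K\frac{\delta}{\delta\varphi},\qquad R(p^2)=K(p^2)\,(p^2)^{\eta/2-1}\!\int_0^{p^2}\!ds\,s^{-\eta/2}\frac{d}{ds}\frac1{K(s)} .$$

Acting on $e^{-S}$, these produce the fundamental field and its equation of motion. An expression beginning with $\hat E$ is a total functional derivative. We write $\simeq$ for equality up to such terms.

It is convenient to change variables [11,19] to

$$J=R^{-1}\varphi,\qquad W[J]=\tfrac12\varphi\cdot(KR)^{-1}\varphi-S,\qquad \mathcal R=K/R .$$

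Then $W$ generates connected correlation functions with infrared regulator $\mathcal R$. On $e^W$ the two operators become

$$\hat\phi=\frac{\delta}{\delta J},\qquad \hat E=J-\mathcal R\frac{\delta}{\delta J},\qquad[\hat\phi(x),\hat E(y)]=\delta(x-y), \tag{2.1}$$

and their other commutators vanish.

For any parameter $a$, set

$$\hat{\mathcal L}_a=\hat E\cdot\ell_a\hat\phi=J\cdot\ell_a\frac{\delta}{\delta J}-\frac12\frac{\delta}{\delta J}\cdot\mathcal R_a\frac{\delta}{\delta J},\qquad \mathcal R_a=\mathcal R\ell_a+\ell_a^T\mathcal R . \tag{2.2}$$

For conformal $a$ these are the ERG generators in the form given by Sonoda [7]. In particular, for $D=(x_\mu,1)$, the operator $-\hat{\mathcal L}_D$ is the dilatation generator of [14], up to a vacuum term. By (2.1),

$$[\hat{\mathcal L}_a,\hat{\mathcal L}_b]=\hat{\mathcal L}_{[a,b]},\qquad [a,b]=\bigl([\xi_a,\xi_b],\ \xi_a\cdot\partial\sigma_b-\xi_b\cdot\partial\sigma_a\bigr). \tag{2.3}$$

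Let a prime denote $\delta/\delta J$. For a functional $F$ we have

$$\hat{\mathcal L}_a(Fe^W)=(\Theta_aF+\mathcal L_aF)\,e^W, \tag{2.4}$$

where

$$\begin{aligned}\Theta_a&=J\cdot\ell_aW'-\tfrac12B_a(W,W)-\tfrac12{\rm Tr}\,\mathcal R_aW'',\\ \mathcal L_aF&=J\cdot\ell_aF'-B_a(W,F)-\tfrac12{\rm Tr}\,\mathcal R_aF'',\\ B_a(F,H)&=F'\cdot\mathcal R_aH' .\end{aligned} \tag{2.5}$$

The product rule is

$$\mathcal L_a(FH)=(\mathcal L_aF)H+F\mathcal L_aH-B_a(F,H). \tag{2.6}$$

Applying (2.4) twice gives

$$e^{-W}\hat{\mathcal L}_a\hat{\mathcal L}_b(Fe^W)=\mathcal L_a\mathcal L_bF+(\mathcal L_a\Theta_b)F-B_a(\Theta_b,F)+(\text{terms symmetric in }a,b).$$

Now antisymmetrize and use (2.3), first for $F=1$ and then for general $F$:

$$\mathcal L_a\Theta_b-\mathcal L_b\Theta_a=\Theta_{[a,b]}, \tag{2.7}$$

$$[\mathcal L_a,\mathcal L_b]F=\mathcal L_{[a,b]}F+B_a(\Theta_b,F)-B_b(\Theta_a,F). \tag{2.8}$$

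### B. Properties of Solutions

A function of momenta is *quasi-local* if it is holomorphic and polynomially bounded in some tube $|{\rm Im}\,p|<\epsilon$. We take $\mathcal R$ to be quasi-local and to decay faster than any power in its tube. We take $W$ to be Euclidean invariant, with quasi-local vertices once the momentum-conserving delta function is removed.

A *field* is a formal power series in $J$ with quasi-local vertices, regarded as located at the origin. Its translate is $F(x)$, and $F(f)=\int f(x)F(x)$. Appendix A shows that the operations (2.5) make sense for compactly supported, plane-wave and polynomial parameters.

Put $\mathcal D=-\mathcal L_D$. A *scaling field* of dimension $\Delta$ obeys $\mathcal DO=\Delta O$. We make three assumptions.

**(A1)** There is a symmetric tensor field $T_{\mu\nu}$ of dimension $d$ such that $\Theta_a=T(h_a)$ for every smooth, compactly supported $a$.

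**(A2)** The admissible fields form a vector space $\mathcal F$ containing $1$ and $T_{\mu\nu}$. It is closed under $\mathcal L_a$ and under $(F,H)\mapsto B_a(F(f),H)$, for polynomial $a$ and $f$. Let $\mathcal F_\mu$ be the subspace annihilated by some power of $\mathcal D-\mu$. Then $\mathcal F_\mu=0$ for all sufficiently negative $\mu$.

**(A3)** (Needed only for $d>2$.) For each real $\mu$ there is a decomposition $\mathcal F=\mathcal F_\mu\oplus\mathcal F^\mu$, with $\mathcal D-\mu$ nilpotent on the first summand and invertible on the second.

Assumption (A1) restates the defining equations of the energy-momentum tensor in [9]. Assumptions (A2) and (A3) replace the expansion in eigenoperators that is customarily assumed, for instance in [11]. They allow logarithmic fields and do not require unitarity. Appendix B verifies them at the Gaussian fixed point.

By (A1), $\Theta_a$ is independent of $J$ whenever $a$ is conformal. This contains the ERG equation and its special conformal partner. By (2.8), the corresponding $\mathcal L_a$ then represent the conformal algebra on fields. One has $\partial_\mu O=-\mathcal L_aO$ for $\xi\cdot\partial=\partial_\mu$, and we define

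$$\begin{aligned}\Sigma_{\mu\nu}&=-\mathcal L_a&&\text{for }\ \xi\cdot\partial=x_\mu\partial_\nu-x_\nu\partial_\mu,\quad\sigma=0,\\ \mathcal K_\mu&=-\mathcal L_a&&\text{for }\ \xi_\nu=2x_\mu x_\nu-x^2\delta_{\mu\nu},\quad\sigma=2x_\mu .\end{aligned}$$

A scaling field is a *conformal primary* if $\mathcal K_\mu O=0$.

In $d=2$, put $z=x_1+ix_2$, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. To a complex function $v$ we associate the parameter $(v\partial,\frac12\partial v)$, also denoted by $v$. It is conformal when $v$ is holomorphic. Define

$$L_n=-\mathcal L_{z^{n+1}},\qquad n\ge-1, \tag{2.9}$$

and define $\bar L_n$ similarly. Equation (2.8) gives $[L_m,L_n]=(m-n)L_{m+n}$. A *Virasoro primary* is a scaling field with $L_nO=\bar L_nO=0$ for all $n\ge1$.

### C. Coupling Sources

Couple $T_{\mu\nu}$ to a source $h$, and couple a scaling field $O\in\mathcal F$ to a second source. The term of $e^W$ linear in both sources is the Wilsonian product

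$$[T(h)O]=T(h)\,O+C(h). \tag{2.10}$$

The values of $C$ on polynomials $h$ are the coefficients of its derivative expansion.

Since $\mathcal DT(h)=-T(x\cdot\partial h)$, the ERG equation for the product is

$$\mathcal D[T(h)O]=\Delta[T(h)O]-[T(x\cdot\partial h)O].$$

For $h$ homogeneous of degree $m$, equation (2.6) turns this into $N(h)=0$, where

$$N(h)\equiv(\mathcal D-\Delta+m)\,C(h)+B_D(T(h),O). \tag{2.11}$$

This is the equation of [11]. As explained there, it may have no solution if $\Delta-m$ lies in the spectrum. The product then mixes logarithmically with fields of that dimension.

We therefore define a *product* to be a linear map $C$ from polynomial tensors to $\mathcal F$ such that $N(h)\in\mathcal F_{\Delta-m}$ for $h$ of degree $m$. Two products differ at degree $m$ by an element of $\mathcal F_{\Delta-m}$. By (A2), they differ by only finitely many contact terms.

## III. Wilsonian Ward Identities

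### A. Derivation

Say that $a$ has degree $m\ge-1$ if $\xi$ and $\sigma$ are homogeneous polynomials of degrees $m+1$ and $m$. Then $h_a$ has degree $m$, and $[D,a]=ma$. Given a product, define

$$\delta_aO=C(h_a)-\mathcal L_aO . \tag{3.1}$$

By (2.4) and (A1),

$$[T(h_a)O]\,e^W=\hat{\mathcal L}_a(Oe^W)+\delta_aO\,e^W,\qquad\text{so}\qquad[T(h_a)O]\simeq\delta_aO . \tag{3.2}$$

This is a Ward identity if $\delta_aO$ is a contact term, meaning that it involves only finitely many derivatives of $a$ at the origin. The question is which contact terms occur.

**Theorem 1.** *Let $O\in\mathcal F$ be a scaling field of dimension $\Delta$ and any spin.*

*(a) A linear map $a\mapsto\delta_aO$ arises from a product if and only if it sends parameters of degree $m$ into $\mathcal F_{\Delta-m}$ and equals $-\mathcal L_aO$ for conformal $a$. In particular, every such map is a contact term.*

*(b) There is always a product for which*

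$$\delta_aO=\delta_a^{\rm can}O+\begin{cases}\tfrac12\partial_\mu\sigma\,\mathcal K_\mu O,&d>2,\\[4pt] \displaystyle\sum_{n\ge1}\frac{2}{(n+1)!}\bigl(\partial^n\sigma\,L_n+\bar\partial^n\sigma\,\bar L_n\bigr)O,&d=2,\end{cases} \tag{3.3}$$

*with all derivatives of $a$ taken at the origin. A product with $\delta_aO=\delta_a^{\rm can}O$ exists if and only if $O$ is a conformal primary ($d>2$) or a Virasoro primary ($d=2$).*

*(c) For a product obeying (3.3), the logarithmic term $N(h)$ depends on $h$ only through its linearized Weyl tensor ($d\ge4$) or Cotton tensor ($d=3$). The product is unique and has $N=0$ unless $\mathcal F_{\Delta-m}\ne0$ for some integer $m\ge2$ ($d\ge4$) or $m\ge3$ ($d=3$). In $d=2$ it is always unique and has $N=0$.*

We first draw the consequences. For a primary of the stated kind, removing the parameters from (3.2) gives

$$\begin{aligned}[\partial_\mu T_{\mu\nu}(x)\,O]&\simeq-\delta(x)\,\partial_\nu O+\tfrac12\partial_\mu\delta(x)\,\Sigma_{\mu\nu}O,\\ [T_{\mu\mu}(x)\,O]&\simeq-\Delta\,\delta(x)\,O .\end{aligned} \tag{3.4}$$

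The second line is the identity of [14], now with no condition on spin or derivatives.

It matters that both lines are imposed. No nonzero parameter $(0,\sigma)$ is conformal. By part (a), the trace identity alone can therefore be arranged for *every* scaling field. In [14] the contact terms of the trace are fixed by a boundary condition at infinite cutoff, and the exclusion of derivative fields is a feature of that convention. The condition in part (b) is independent of convention.

*Proof.* Let $a$ have degree $m$, and apply (2.8) to the pair $(D,a)$. Since $\Theta_D'=0$ and $\mathcal L_DO=-\Delta O$, we obtain

$$(\mathcal D-\Delta+m)\,\mathcal L_aO+B_D(T(h_a),O)=0 . \tag{3.5}$$

Thus $\mathcal L_aO$ solves the equation for $C(h_a)$ exactly, although it is a function of $a$ and not only of $h_a$. For conformal $a$, equation (3.5) shows that $\mathcal L_aO$ is a scaling field of dimension $\Delta-m$.

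(a) Suppose that $C$ is a product. Subtracting (3.5) from (2.11) gives

$$(\mathcal D-\Delta+m)\,\delta_aO=N(h_a). \tag{3.6}$$

The right-hand side lies in $\mathcal F_{\Delta-m}$, and hence so does $\delta_aO$. It vanishes for large $m$ by (A2). If $a$ is conformal then $C(h_a)=0$, so $\delta_aO=-\mathcal L_aO$.

Conversely, let $\delta_aO$ have the two stated properties. On pure gauge polynomials, set

$$C(h_a)=\mathcal L_aO+\delta_aO . \tag{3.7}$$

This is well defined, because the right-hand side vanishes whenever $h_a=0$. By (3.5), equation (3.6) holds, so $N(h_a)\in\mathcal F_{\Delta-m}$.

In $d=2$ every polynomial $h$ is pure gauge, since $\partial$ and $\bar\partial$ are surjective on polynomials and $\sigma$ accounts for the trace. The construction is then complete.

For $d>2$, choose in each degree a rotation-invariant complement to the pure gauge polynomials. Let $P$ be the projection onto $\mathcal F_{\Delta-m}$ provided by (A3). On the complement, set

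$$C(h)=-(\mathcal D-\Delta+m)^{-1}(1-P)\,B_D(T(h),O). \tag{3.8}$$

Then $N(h)=P\,B_D(T(h),O)\in\mathcal F_{\Delta-m}$, so $C$ is a product.

(b) For $d>2$, the conformal parameters are spanned by translations, rotations, $D$ and special conformal transformations. For $d=2$, they are spanned by the parameters of $L_n$ and $\bar L_n$ with $n\ge-1$. Substituting each into (3.3) gives $-\mathcal L_aO$. In $d=2$ one uses that $v=z^{n+1}$ has $\partial^n\sigma=\frac12(n+1)!$.

By the remark below (3.5), each term of (3.3) is a scaling field of the required dimension. So part (a) applies.

The map $\delta_a^{\rm can}O$ equals $-\mathcal L_aO$ on conformal parameters of degree $\le0$, and vanishes on all parameters of degree $\ge1$. By part (a), it arises from a product precisely when every conformal generator of positive degree annihilates $O$. That is the stated condition.

(c) The terms of (3.3) are eigenvectors of $\mathcal D$, so (3.6) gives $N(h_a)=0$. The difference of two products obeying (3.3) also vanishes on pure gauge $h$.

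A tensor $h$ is locally pure gauge if and only if its linearized Weyl tensor ($d\ge4$) or Cotton tensor ($d=3$) vanishes [20]. Taking homogeneous Taylor components gives the same statement for polynomials. These tensors contain two and three derivatives of $h$ respectively. Both $N$ and the ambiguity are therefore confined to degrees $m\ge2$ or $m\ge3$, where they take values in $\mathcal F_{\Delta-m}$. In $d=2$ both vanish. ∎

Formula (3.7) makes sense for smooth, compactly supported $a$. It gives the divergence and trace of the product explicitly, without using (A3). Only the remaining components (3.8) are obtained as a derivative expansion. If any one product resums to a quasi-local kernel, then all do, since they differ by finitely many terms.

### B. Two Dimensions

In $d=2$ the whole product can be resummed. Put $t=-2\pi T_{zz}$. For the parameter $v$, the tensor $h_v$ is traceless, and (A1) reads

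$$\Theta_v=-\frac1\pi\int d^2x\,\bar\partial v\;t . \tag{3.9}$$

For a momentum $p$, write $\mathsf p=p_1-ip_2$ and $\bar{\mathsf p}=p_1+ip_2$. Then $e^{ik\cdot x}=e^{uz+\bar u\bar z}$, with $u=i\mathsf k/2$ and $\bar u=i\bar{\mathsf k}/2$.

Let $G$ and $w_4$ be the two- and four-point vertices of $W$. With $q_\pm=q\pm k/2$ and $\int_q=\int d^2q/(2\pi)^2$, define

$$\rho(q)=\mathsf q\,\bigl[\mathcal R(q_+)-\mathcal R(q_-)\bigr]-\tfrac12(1-\Delta_\phi)\,\mathsf k\,\bigl[\mathcal R(q_+)+\mathcal R(q_-)\bigr], \tag{3.10}$$

$$\begin{aligned}I(k)={}&\int_q\rho(q)\,G(q_+)\Bigl[\mathsf q+\tfrac12(1-\Delta_\phi)\mathsf k+\tfrac12\rho(q)\,G(q_-)\Bigr]\\&+\frac14\int_q\int_{q'}\rho(q)\,\rho(q')\,w_4(q_+,-q_-,q'_-,-q'_+).\end{aligned} \tag{3.11}$$

**Theorem 2.** *Let $d=2$, and assume (A1) and (A2).*

*(a) For every scaling field $O\in\mathcal F$, the product obeying (3.3) is a quasi-local kernel. The contribution of $C$ to $\int d^2x\,e^{ik\cdot x}[t(x)O]$ is*

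$$-\frac\pi{\bar u}\Bigl(\mathcal L_vO+\sum_{n\ge-1}\frac{u^{n+1}}{(n+1)!}L_nO+u\sum_{n\ge1}\frac{\bar u^n}{(n+1)!}\bar L_nO\Bigr),\qquad v=e^{ik\cdot x}. \tag{3.12}$$

*The component $T_{\bar z\bar z}$ is given by the conjugate formula, and the trace by (3.7).*

*(b) There is a number $c$ such that, for every holomorphic polynomial $v$,*

$$\mathcal L_v\,t(x)=-(v\partial+2\partial v)\,t(x)-\frac c{12}\partial^3v . \tag{3.13}$$

*(c) If $W$ is even in $J$, then*

$$\boxed{\;c=-48\pi\lim_{k\to0}\frac{I(k)}{\mathsf k^3\,\bar{\mathsf k}}\;} \tag{3.14}$$

The Fourier transform of $1/z$ is $-\pi/\bar u$. For $z\ne0$, part (a) is therefore the operator product expansion

$$[t(z)O]\simeq\sum_{n\ge-1}\frac{L_nO}{z^{n+2}},$$

valid at finite cutoff. The omitted total derivative is $\hat{\mathcal L}_v(Oe^W)$ with $v(z')=1/(z-z')$. In a correlation function it supplies the poles at the other insertions.

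Part (b) gives $L_2t=c/2$, so $c$ is the usual central charge [1]. By (3.3), the product $[T_{\mu\mu}(x)\,t]$ contains $-\frac c6\partial^2\delta(x)$, which is the conformal anomaly.

*Proof.* (a) Both sums in (3.12) are finite by (A2). Together they equal (3.3) evaluated on $v=e^{ik\cdot x}$, for which $\sigma=uv/2$. Formula (3.12) now follows from (3.7) and (3.9), order by order in $k$.

It remains to show that (3.12) has no pole. The bracket is quasi-local by Appendix A. Within a tube, the set $\bar u=0$ is a small disc in $u$, and on it $v=e^{uz}$. Every Taylor coefficient of this $v$ is conformal, so the bracket vanishes on the disc by (2.9). The quotient by $\bar u$ is therefore holomorphic. Cauchy's estimate near the disc, and the boundedness of $1/\bar u$ away from it, give a polynomial bound in a narrower tube.

(b) Let $w$ be smooth and compactly supported. The bracket (2.3) of $v$ and $w$ is the parameter $v\partial w-w\partial v$. Since $\Theta_v'=0$, equation (2.7) gives

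$$\mathcal L_v\Theta_w=\Theta_{v\partial w-w\partial v}.$$

Insert (3.9) and integrate by parts, using $\bar\partial v=0$:

$$\int d^2x\,\bar\partial w\,X_v(x)=0,\qquad X_v(x)\equiv\mathcal L_vt(x)+(v\partial+2\partial v)\,t(x).$$

Thus $X_v$ is holomorphic in $x$. For any Schwartz function $J$, each term of positive order in $J$ decays as $x\to\infty$, by quasi-locality. These terms vanish by Liouville's theorem, so $X_v$ is independent of $J$. This step is a Wilsonian counterpart of the Lüscher–Mack argument [21].

Translation covariance gives

$$X_v(x)=\sum_n\frac{\partial^nv(x)}{n!}\,X_{z^n}(0).$$

The constant $X_{z^n}(0)$ carries spin $3-n$, so it vanishes unless $n=3$. Setting $c=-2X_{z^3}(0)$ proves (3.13).

(c) Take $v=e^{ik\cdot x}$ and $w=e^{-ik\cdot x}$. Let $\Pi(k)$ be the value of $\mathcal L_v\Theta_w$ at $J=0$, per unit area. We compute it in two ways.

First, (3.9) and translation invariance give $\Pi=(\bar u/\pi)\,\mathcal L_vt(0)|_{J=0}$. By rotation invariance, only the monomials $z^{n+3}\bar z^n$ in $v$ contribute. The lowest is fixed by (3.13), so

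$$\Pi=-\frac c{12\pi}u^3\bar u+O(k^6)=-\frac c{192\pi}\mathsf k^3\bar{\mathsf k}+O(k^6). \tag{3.15}$$

Second, for even $W$, equation (2.5) gives

$$\Theta_w''|_{J=0}=\ell_wG+G\ell_w^T-G\mathcal R_wG-\tfrac12\mathcal R_w\cdot W^{(4)},$$

where the dot contracts two legs of the fourth derivative of $W$. Hence

$$\mathcal L_v\Theta_w|_{J=0}=-{\rm Tr}(\mathcal R_v\ell_wG)+\tfrac12{\rm Tr}(\mathcal R_vG\mathcal R_wG)+\tfrac14\mathcal R_v\cdot W^{(4)}\cdot\mathcal R_w . \tag{3.16}$$

On plane waves $e_p=e^{ip\cdot x}$,

$$\ell_we_{q_+}=\tfrac i2\bigl[\mathsf q+\tfrac12(1-\Delta_\phi)\mathsf k\bigr]e_{q_-},\qquad \mathcal R_ve_{q_-}=\tfrac i2\rho(q)\,e_{q_+},\qquad \mathcal R_we_{q_+}=-\tfrac i2\rho(q)\,e_{q_-}.$$

Substitution into (3.16) gives $\Pi=I/4$. Comparison with (3.15) proves (3.14). ∎

Every loop in (3.11) is cut off by $\mathcal R$, and no higher loops are omitted. In terms of the effective average action, $w_4$ is minus the one-particle irreducible four-point vertex with a factor of $G$ on each leg.

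### C. Many Insertions

Let $O_i$ be finitely many primaries (Virasoro primaries if $d=2$), closed under rotations and coupled to sources $\lambda_i(x)$. As in [14], suppose that source-dependent solutions are given:

$$W_\lambda=W+\lambda\cdot O+\dots,\qquad T_\lambda(h)=T(h)+\int d^dy\,\lambda_i(y)\,C(h,O_i(y))+\dots .$$

Here $C$ is a canonical product. The higher terms are translation-invariant, quasi-local kernels whose derivative expansions have coefficients in $\mathcal F$.

Define

$$\hat V_a=\int d^dx\,\lambda\cdot\delta_a^{\rm can}\frac{\delta}{\delta\lambda},$$

with $\delta_a^{\rm can}$ the differential operator in (1.3). Let $\Theta_a^\lambda$ and $\mathcal L_a^\lambda$ be defined by (2.4), with $W_\lambda$ in place of $W$ and $\hat{\mathcal L}_a+\hat V_a$ in place of $\hat{\mathcal L}_a$.

To allow for mixing at coincident points, put $Q_n=\prod_{i<j\le n}|x_i-x_j|^2$, with $Q_0=Q_1=1$. Write $X\doteq0$ if, for each $n$, the kernel of order $\lambda^n$ in $X$ is annihilated by some power of $Q_n$. Such terms vanish when the sources have disjoint support. We require the ERG equations in the form

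$$\Theta_D^\lambda\doteq{\rm const},\qquad \mathcal L_D^\lambda T_\lambda(h_a)\doteq T_\lambda(h_{[D,a]}). \tag{3.17}$$

**Theorem 3.** *Under these conditions,*

$$T_\lambda(h_a)\,e^{W_\lambda}\doteq(\hat{\mathcal L}_a+\hat V_a)\,e^{W_\lambda}. \tag{3.18}$$

*Suppose also that (3.17) holds with exact equality, and that $\mathcal F_\mu=0$ for all*

$$\mu=\Delta_{i_1}+\dots+\Delta_{i_n}-(n-1)d-r,\qquad n\ge2,\quad r=0,1,2,\dots \tag{3.19}$$

*Then (3.18) holds with exact equality, to all orders in $\lambda$ and for arbitrary supports.*

The functional integral removes $\hat{\mathcal L}_a$. For $\xi=0$, what remains is the multi-point dilatation identity of [14].

*Proof.* Let $Y_a=\Theta_a^\lambda-T_\lambda(h_a)$. Its terms of order $\lambda^0$ and $\lambda^1$ vanish by (A1) and (3.7).

Because $[\hat V_D,\hat V_a]=\hat V_{[D,a]}$, equation (2.7) holds with sources for the pair $(D,a)$. The relation $\doteq$ is preserved by $\mathcal L_a$ and $\hat V_a$. It is also preserved by $B_a(\cdot,H)$ for any $H$, since the polynomial $Q$ of a subset of the points divides $Q_n$. Together with (3.17), this gives $\mathcal L_D^\lambda Y_a\doteq Y_{[D,a]}$, that is,

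$$\mathcal L_DY_a+\hat V_DY_a-Y_{[D,a]}\doteq B_D(W_\lambda-W,Y_a). \tag{3.20}$$

Suppose that $Y_a\doteq0$ below order $n$. At order $n$, the right-hand side involves only lower orders of $Y_a$. The left-hand side is therefore annihilated by $Q_n^M$ for all large $M$.

Take $a$ of degree $m$, and test the kernel of order $n$ on $\delta(x_1)\,Q_n^M\,f(x_2,\dots,x_n)$, with $f$ a homogeneous polynomial. Let $s$ be the degree of $Q_n^Mf$. This produces a field $F\in\mathcal F$. On each source, $\hat V_D$ acts as $-(x\cdot\partial+d-\Delta_i)$, so (3.20) becomes

$$\mathcal DF=\bigl(\Delta_{i_1}+\dots+\Delta_{i_n}-(n-1)d-s-m\bigr)F .$$

For large $M$, the eigenvalue lies below the spectrum for every $f$ and $a$, so $F=0$. All Taylor coefficients of $Q_n^MY_a$, in the momenta of $x_2,\dots,x_n$ and of $a$, therefore vanish. By analyticity the kernel vanishes, which completes the induction.

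If (3.17) is exact, run the same induction with $M=0$. For $m=-1$, we have $Y_a=0$ by translation invariance. For $m\ge0$, the eigenvalue has the form (3.19), so again $F=0$. ∎

### D. Examples

**The fields excluded in [14].** At any fixed point, let $\hat A$ be either $\hat E(x)$, with $\Delta=d-\Delta_\phi$, or $\hat E(x)\hat\phi(x)$, with $\Delta=d$. The field $A=e^{-W}\hat Ae^W$ is then the equation of motion or, up to a factor of $-\Delta_\phi$, the trace of $T_{\mu\nu}$.

From (2.1), $[\hat{\mathcal L}_a,\hat E]=\ell_a^T\hat E$ and $[\hat{\mathcal L}_a,\hat\phi]=-\ell_a\hat\phi$. In both cases this gives

$$[\hat{\mathcal L}_a,\hat A]=-\bigl(\xi\cdot\partial+\Delta\sigma+\tfrac12(h_a)_{\mu\mu}\bigr)\hat A . \tag{3.21}$$

Placing $\hat A$ at the origin, define

$$[T(h)A]\,e^W=\hat A\bigl(T(h)\,e^W\bigr)-\tfrac12h_{\mu\mu}(0)\,A\,e^W . \tag{3.22}$$

Equation (3.21) with $a=D$ shows that this solves the ERG equation for every $h$, with $N=0$. For $h=h_a$, substitute $T(h_a)e^W=\hat{\mathcal L}_ae^W$ and use (3.21) again:

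$$[T(h_a)A]\,e^W=\hat{\mathcal L}_a(Ae^W)+(\xi\cdot\partial+\Delta\sigma)A\,e^W .$$

Both fields therefore satisfy the canonical identities, with an explicit product, at interacting fixed points as well.

**The central charge of the free field.** In $d=2$, take $\Delta_\phi=0$, $G=(q^2+\mathcal R)^{-1}$ and $w_4=0$. Writing $G_\pm=G(q_\pm)$, we have

$$\rho\,G_+G_-=\mathsf q_-G_--\mathsf q_+G_+-\bar{\mathsf k}\,\mathsf q_+\mathsf q_-G_+G_- .$$

Insert this in (3.11). The term $\frac12\rho\,(\mathsf q_+G_++\mathsf q_-G_-)$ is odd in $q$ and drops out, leaving

$$I=-\tfrac12\bar{\mathsf k}\int_q\mathsf q_+\mathsf q_-\,\rho\,G_+G_- .$$

To find the coefficient of $\mathsf k^3\bar{\mathsf k}$, set $\bar{\mathsf k}=0$ inside the integral. Let $s=q^2$ and $g(s)=sG(s)$. Then $\mathsf q_\pm G_\pm=g(s\pm\frac12\mathsf k\bar{\mathsf q})/\bar{\mathsf q}$, and the coefficient is

$$\frac1{8\pi}\int_0^\infty ds\,\Bigl(\frac{s^2}{24}\frac{d^3g}{ds^3}-\frac14\frac{dg}{ds}\Bigr)=\frac1{8\pi}\Bigl(\frac1{12}-\frac14\Bigr)\bigl[g(\infty)-g(0)\bigr]=-\frac1{48\pi}.$$

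Thus (3.14) gives $c=1$ for every regulator.

## IV. Conclusion

Within the ERG, the contact terms between the energy-momentum tensor and a scaling field are constrained only by scaling and by the action of the conformal generators on that field. The canonical Ward identities consequently hold for all conformal primaries when $d>2$, and for exactly the Virasoro primaries when $d=2$. In two dimensions, the same argument determines the full product and the central charge from the fixed-point action.

These results rest on (A1)–(A3), which we have verified only at the Gaussian fixed point. Theorem 3 also takes the source-dependent solutions as given. We have not evaluated (3.14) at an interacting fixed point. Doing so for the Ising model requires only $G$, $w_4$ and $\Delta_\phi$, and would test approximate solutions of the ERG against the exact value $c=1/2$.

## Appendix A: Quasi-Locality

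For a plane-wave parameter of momentum $k$, the kernel $\mathcal R_a$ sends momentum $p$ to $p+k$. Its amplitude is a sum of $\mathcal R(p)$ and $\mathcal R(p+k)$, each multiplied by a polynomial.

At any order in $J$, each expression in (2.5) is a finite sum of products of vertices with at most one loop integral. That integral always contains the amplitude just described. Shift the loop momentum so that the argument of $\mathcal R$ is real. The rapid decay of $\mathcal R$ then makes the integral converge uniformly on compact subsets of a narrower tube, with a polynomial bound. The result is quasi-local jointly in $k$ and the external momenta.

Smearing over $k$ gives compactly supported parameters, for which (2.7), (2.8) and (A1) hold as written. An identity between quasi-local functions that holds after every such smearing holds pointwise in $k$. Differentiating at $k=0$ extends it to polynomial parameters.

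The only ill-defined quantity is the $J$-independent part of $\Theta_a$ for non-compact $a$, which involves the volume of space. It does not enter (2.8). It does not enter (2.7) either, provided that one of the two parameters is compactly supported.

## Appendix B: The Gaussian Fixed Point

Let $W=\frac12J\cdot GJ$, with $G=(p^2+\mathcal R)^{-1}$ positive for real $p$, and let $\Delta_\phi=(d-2)/2$. Put $\Phi=GJ$. Take $\mathcal F$ to be the polynomials in $\Phi$ with quasi-local vertices. This space has the closure properties in (A2).

From (2.5),

$$\Theta_a=-\partial^2\Phi\cdot\ell_a\Phi-\Delta_\phi\int d^dx\,\sigma\int_q\mathcal RG .$$

Hence $\Theta_a=T(h_a)$, where $T_{\mu\nu}$ is the classical improved tensor of $\Phi$ plus $\delta_{\mu\nu}(\Delta_\phi/d)\int_q\mathcal RG$.

Scale invariance of $\partial^2$ gives $\mathcal R_D=G^{-1}\ell_D+\ell_D^TG^{-1}$, and therefore

$$\mathcal D=(\ell_D\Phi)\cdot\frac{\delta}{\delta\Phi}+\frac12\frac{\delta}{\delta\Phi}\cdot G\mathcal R_DG\,\frac{\delta}{\delta\Phi}.$$

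It follows that $(\mathcal D-d)T_{\mu\nu}$ is a constant multiple of $\delta_{\mu\nu}$. Its trace vanishes by (2.7), applied to $D$ and $(0,\sigma)$. This proves (A1).

The second term of $\mathcal D$ lowers the degree in $\Phi$. The first acts on an $n$-point vertex as $n\Delta_\phi+\sum_ip_i\cdot\partial_{p_i}$. Given $\mu$, put $\nu=\mu-n\Delta_\phi$. Split each vertex into its Taylor polynomial through some order greater than $\nu$ and a remainder. The operator $\sum_ip_i\cdot\partial_{p_i}-\nu$ is diagonal on the polynomials. On the remainders it has the quasi-local inverse

$$f(p)\mapsto\int_0^1ds\,s^{-\nu-1}f(sp).$$

For $\mu<0$, all these diagonal blocks are invertible. So $\mathcal F_\mu=0$, which completes (A2).

For $d>2$ and any $\mu$, only finitely many blocks fail to be invertible, and each of those has the decomposition required in (A3). That decomposition exists exactly when the kernels and ranges of the powers of an operator stabilize. This property is preserved under finite triangular extensions, which proves (A3).

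## References

1. A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, Nucl. Phys. B 241, 333 (1984).
2. J. L. Cardy, Nucl. Phys. B 290, 355 (1987).
3. H. Osborn and A. Petkou, *Implications of conformal invariance in field theories for general dimensions*, hep-th/9307010.
4. H. Sonoda, *The energy-momentum tensor in field theory I*, hep-th/9504133.
5. K. Farnsworth, M. A. Luty and V. Prilepina, *Weyl versus conformal invariance in quantum field theory*, arXiv:1702.07079.
6. O. J. Rosten, *On functional representations of the conformal algebra*, arXiv:1411.2603.
7. H. Sonoda, *Conformal invariance for Wilson actions*, arXiv:1705.01239.
8. H. Sonoda, *Construction of the energy-momentum tensor for Wilson actions*, arXiv:1504.02831.
9. O. J. Rosten, *A Wilsonian energy-momentum tensor*, arXiv:1605.01055.
10. C. Pagani and H. Sonoda, *Explicit construction of the energy-momentum tensor in the large N limit*, arXiv:2508.11506.
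11. C. Pagani and H. Sonoda, *Products of composite operators in the exact renormalization group formalism*, arXiv:1707.09138.
12. H. Sonoda, *Products of current operators in the exact renormalization group formalism*, arXiv:2008.13449.
13. B. Delamotte, G. De Polsi, M. Tissier and N. Wschebor, *Conformal invariance and composite operators*, arXiv:2401.02517.
14. O. J. Rosten, *Wilsonian Ward identities*, arXiv:1705.05837.
15. A. Codello, *Polyakov effective action from functional renormalization group equation*, arXiv:1004.2171.
16. O. J. Rosten, *The conformal anomaly and a new Exact RG*, arXiv:1807.02181.
17. A. Codello, G. D'Odorico and C. Pagani, *A functional RG equation for the c-function*, arXiv:1312.7097.
18. V. Bacsó, N. Defenu, A. Trombettoni and I. Nándori, *c-function and central charge of the sine-Gordon model from the non-perturbative renormalization group flow*, arXiv:1507.04920.
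19. T. R. Morris, *The exact renormalisation group and approximate solutions*, hep-ph/9308265.
20. J. Gasqui and H. Goldschmidt, *Déformations infinitésimales des structures conformes plates* (Birkhäuser, 1984).
21. M. Lüscher and G. Mack, *The energy momentum tensor of a critical quantum field theory in 1+1 dimensions*, unpublished (1976).
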